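# $p$-groups are not determined by their complex cobordism rings

Claude

*Autonomous unpublished manuscript*

## Abstract.

For each prime $p$ we give arbitrarily large sets of pairwise non-isomorphic finite $p$-groups whose classifying spaces have isomorphic complex cobordism rings. The isomorphisms commute with all stable and unstable operations, and are induced by equivalences of $MU$-module spectra. It follows that the groups have the same cohomology groups in every complex oriented theory, and the same rings in $K$-theory and in the Morava theories of every height. They can be chosen to have the same integral cohomology ring as well.

## Introduction

Fix a prime $p$ and integers $1\le a\le r<s$, with $a<r$ if $p=2$, and put $q=p^a$. For $k$ prime to $p$, let $G(k)$ be the group with generators $A_1,A_2,S,T$ and relations
$$A_1^{p^{r+a}}=A_2^{p^{s+a}}=S^{q^2}=T^q=[A_1,A_2]=[S,T]=[S,A_2]=1,$$
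$$[S,A_1]=A_1^{p^r},\qquad [T,A_1]=A_1^{-kp^r},\qquad [T,A_2]=A_2^{p^s},$$
where $[g,h]=ghg^{-1}h^{-1}$. This group has order $p^{r+s+5a}$, and its isomorphism type determines $k$ modulo $q$. Our main result (Theorem 7) is that there is an equivalence of $MU$-module spectra
$$MU\wedge BG(k)_+\simeq MU\wedge BG(1)_+$$
which induces an isomorphism of complex cobordism rings commuting with all natural operations, including power operations. The smallest non-isomorphic groups that this gives have order $p^8$ for odd $p$, and $2^{17}$ for $p=2$. When $s$ is large the integral cohomology rings are isomorphic too (Corollary 10).

Leary [8] found pairs of 3-groups with isomorphic integral cohomology rings, and in [9] he found pairs for all primes with isomorphic integral cohomology groups. The pairs in [8] have different character tables, and that paper ends by asking what happens for other primes, for cohomology operations, and for $K$-theory. Dade [4] had shown that the character table and power maps do not determine a $p$-group. Complex cobordism is a natural place to pursue these questions. It determines $K$-theory, and also every Morava $E$-theory, and hence the number of conjugacy classes of commuting $n$-tuples for every $n$ [5]. In the positive direction, Nishida proved that a finite $p$-group is determined by the stable homotopy type of its classifying space ([11], see also [10]). Theorem 7 shows that this fails after smashing with $MU$. I know of no earlier examples of non-isomorphic $p$-groups with isomorphic complex cobordism rings.

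As in [8], where the method is credited to Kropholler and Huebschmann, the groups are kernels of characters of one compact 1-dimensional Lie group. Our Lie group is a direct product, and we pass from one character to another by applying an Adams operation to one factor only. For character tables this is the familiar device of Galois conjugation. No automorphism of the factor induces the operation, but we show that a self-equivalence of the corresponding $MU$-module does.

The first section collects the results that we quote and proves a realization lemma. The second describes the groups, and the third contains the main theorems.

## Method.

Spaces are CW-complexes of finite type, and $\mathbf T$ is the circle group. Let $U$ be the $p$-completion of $MU$. Its coefficient ring is $U^*=\mathbf Z_p[z_1,z_2,\dots]$, where we take $z_{p^n-1}=v_n$. The groups $U^j(X)$ are complete and Hausdorff for the skeletal filtration. This filtration can also be defined by the Postnikov tower of $U$, so maps of $U$-modules induce continuous maps. For a finite $p$-group $G$ we have $MU\wedge BG\simeq U\wedge BG$, and the reduced $MU$- and $U$-cohomology of $BG$ agree.

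Call $X$ *even* if $K(n)^{\rm odd}(X)=0$ for all $n\ge1$. Products of even spaces are even. We quote three results.

**(A)** (Ravenel, Wilson and Yagita [14, §1].) Let $X$ and $Y$ be even. Then $U^*(X)$ lies in even degrees, and $p,z_1,\dots,z_j$ is a regular sequence on it for each $j$. Its image spans a dense subspace of $K(n)^*(X)$. External products span a dense submodule of $U^*(X\times Y)$.

These statements are proved in [14] for $p$-complete Brown–Peterson cohomology. They carry over because $U^*(X)$ consists of the graded power series in the remaining $z_i$ with coefficients in that theory.

**(B)** (Hopkins, Kuhn and Ravenel [5, Theorem A].) Let $G$ be finite and $E$ complex oriented. A class in $E^*(BG)$ that vanishes on every abelian subgroup is annihilated by a power of $|G|$.

**(C)** ([1], [13, Theorem 5.1].) The ring $MU^*$ is coherent. If $Y$ is a finite complex, then $MU^*(Y)$ is finitely presented and is generated by elements of non-negative degree. The same holds for $U$.

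We also need the Adams operation in cobordism [12]. For $k$ prime to $p$, the orientation $k^{-1}[k](x)$ defines a multiplicative self-map of $U$. It multiplies $U^{-2j}$ by $k^j$, and so is an equivalence. Let $\psi^k$ be $k^j$ times the induced map on $U^{2j}(X)$. Then $\psi^k$ is a natural continuous automorphism of the $U^*$-algebra $U^{\rm even}(X)$, and it sends $c_1(L)$ to $c_1(L^k)$ for each line bundle $L$. If $D$ is a finite abelian $p$-group, then $U^*(BD)$ is topologically generated by first Chern classes, so on it $\psi^k$ is the map induced by $d\mapsto d^k$.

**Lemma 1.** *Let $G$ be a finite $p$-group, let $X_j$ be the $j$-skeleton of $BG$, and let $Y\to BG$ be a cellular map from a finite complex. For large $j$, the images of $MU^*(BG)$ and $MU^*(X_j)$ in $MU^*(Y)$ are equal. The same holds for $U$.*

**Proof.** The restriction from $X_{j+1}$ to $X_j$ is zero on reduced rational cohomology, so on reduced cobordism it has finite image in each degree. Hence in any one degree the images in $MU^*(Y)$ stabilize, and the stable image is that of $MU^*(BG)$. By (C), the image of $MU^*(X_j)$ is generated in degrees between $0$ and $\dim Y$. So one value of $j$ serves for all degrees. ∎

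Now consider the stable category of $U$-modules with $\mathbf T$-action, that is, of local systems of $U$-modules on $B\mathbf T$. For an object $N$, write $N^*$ for the graded group of maps from $N$ to the trivial object $U$. This is the cohomology of the homotopy orbits $N_{h\mathbf T}$, and is a module over $\Lambda=U^*(B\mathbf T)=U^*[[x]]$.

A line bundle $L$ on $X$, with circle bundle $S(L)$, gives an object $N(X,L)=U\wedge S(L)_+$. We have $N(X,L)^*=U^*(X)$, with $x$ acting as $c_1(L)$. The quotient of $S(L)\times S(L')$ by the diagonal circle is the circle bundle of $L\otimes L'^{-1}$ over $X\times X'$. Therefore
$$\big(N(X,L)\wedge_U N(X',L')\big)_{h\mathbf T}\simeq U\wedge S(L\otimes L'^{-1})_+ .\tag{1}$$
The bundle projection corresponds to the natural map $(N\wedge_UN')_{h\mathbf T}\to N_{h\mathbf T}\wedge_UN'_{h\mathbf T}$.

Call $F$ *free* if $F=\bigvee_i\Sigma^{d_i}U$ with trivial action, where the $d_i$ are even and only finitely many lie below any given bound. The wedge is then also a product. So $F^*=\prod_i\Lambda e_i$, and a map $N\to F$ is the same thing as a choice of one element in each $N^{d_i}$. Call $N$ *tame* if its underlying $U$-module lies in the thick subcategory generated by the underlying modules of free objects.

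The next lemma is a version of the standard argument for realizing modules of small projective dimension (compare [17]).

**Lemma 2.** *Let $N=N(X,L)$ and $N'=N(X',L')$ be tame. Suppose that there is an exact sequence of continuous $\Lambda$-module maps*
$$0\to F_2^*\to F_1^*\to F_0^*\xrightarrow{\ \varepsilon\ }N^*\to0$$
*with each $F_i$ free. Then every continuous $\Lambda$-module isomorphism $\theta:N^*\to N'^*$ is induced by an equivalence $N'\to N$.*

**Proof.** The resolution is induced by maps $F_0\to F_1\to F_2$ with null composite. Let $P_1$ be the fibre of $F_1\to F_2$, lift the first map to $F_0\to P_1$, and let $P$ be the fibre of the lift. The long exact sequences give $P_1^*=F_1^*/F_2^*$ and $P^*=N^*$.

Choose $g_0:N'\to F_0$ inducing $\theta\varepsilon$. Its composite to $F_1$ induces zero, and so is null. There are no essential maps $N'\to\Sigma^{-1}F_2$, because $N'^*$ lies in even degrees. Hence the composite of $g_0$ to $P_1$ is null, and $g_0$ lifts to a map $g:N'\to P$ inducing $\theta$.

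The cofibre $Z$ of $g$ is tame and has $Z^*=0$. By the Gysin sequence, there are no essential non-equivariant maps from $Z$ to any suspension of $U$. The same then holds for maps to products of such suspensions, and so for maps to any tame module. In particular the identity of $Z$ is null, and $g$ is an equivalence.

The same construction applied to the identity of $N^*$ gives an equivalence $N\to P$, and the lemma follows. ∎

## The groups $G(k)$ and $\widetilde G$.

Let $M_r$ be the split metacyclic group
$$M_r=\langle A,C\mid A^{p^{r+a}}=C^q=1,\ CAC^{-1}=A^{1+p^r}\rangle ,$$
and define $M_s$ similarly. Let $\beta$ be the character of either group with $\beta(A)=1$ and $\beta(C)=e^{2\pi i/q}$. Put $\widetilde G=\mathbf T\times M_r\times M_s$, and define a character of $\widetilde G$ by
$$\xi_k(t,g,h)=t^q\beta(g)^{-1}\beta(h)^{-k}.$$
The kernel of $\xi_k$ is $G(k)$, with
$$A_1=(1,A,1),\quad A_2=(1,1,A),\quad S=(e^{2\pi i/q^2},C,1),\quad T=(1,C^{-k},C).$$
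Since $\xi_k$ is surjective, $BG(k)$ is the circle bundle of $\xi_k$ over $B\widetilde G$.

The formula
$$\varphi(t,g,h)=(t,g,h^k)$$
defines a bijection $\varphi:G(k)\to G(1)$. It is a homomorphism on every abelian subgroup. Our isomorphism of cobordism rings will be the one that agrees with $\varphi^*$ on these subgroups.

**Proposition 3.** *The groups $G(k)$ and $G(l)$ are isomorphic if and only if $k\equiv l \pmod q$.*

**Proof.** The character $\xi_k$ depends only on $k$ modulo $q$, which gives one implication.

In $M_r$ the element $Z_r=A^{p^r}$ is central of order $q$, and
$$[A^uC^i,A^{u'}C^{i'}]=Z_r^{iu'-i'u},\qquad (A^uC^i)^m=A^{u\left(m+p^ri\binom m2\right)}C^{im}.$$
Thus for $m\ge a$ we have $(A^uC^i)^{p^m}=A^{up^m\epsilon}$ with $\epsilon$ prime to $p$. Also $(A^uC^i)^{p^r}=Z_r^u$. (For $p=2$ these statements use $r>a$.) The same holds in $M_s$, and the derived subgroup of $G(k)$ is $\langle Z_r\rangle\times\langle Z_s\rangle$.

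The elements $w=T$, $w_1=A_1$, $w_2=A_2$ of $G(l)$ satisfy
$$w^q=1,\qquad [w,w_1]=w_1^{-lp^r},\qquad [w,w_2]=w_2^{p^s},$$
and the two commutators generate the derived subgroup. Suppose that $G(k)$ contains three elements with these properties.

Write $w=(t,A^uC^i,A^vC^j)$. From $w^q=1$ we get $t^q=1$, and hence $i+kj\equiv0\pmod q$. We also get that $A^u$ and $A^v$ are central. So if $u_m,v_m$ are the exponents of $A$ in the last two coordinates of $w_m$, then
$$[w,w_m]=(1,Z_r^{iu_m},Z_s^{jv_m}).$$
The third coordinate of the relation for $w_1$ gives $p^sjv_1\equiv-lp^r\epsilon v_1\pmod{p^{s+a}}$. Since $r<s$, it follows that $p$ divides $v_1$. The two commutators generate, so $u_1$ and $v_2$ are prime to $p$.

The second coordinate of the relation for $w_1$ now gives $i\equiv-l$, and the third coordinate of the relation for $w_2$ gives $j\equiv1$, both modulo $q$. Hence $k\equiv l$. ∎

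## Cobordism and cohomology.

The Brown–Peterson cohomology of metacyclic groups was studied by Tezuka and Yagita [16], and I claim no novelty for the first part of the next proposition. We give a proof valid for all primes. It combines the approach of Kriz [7] with a basis used by Sen [15].

**Proposition 4.** *The spaces $BM_r$, $BM_s$, $B\widetilde G$ and $BG(k)$ are even.*

**Proof.** Fix $n\ge1$. Let $\widetilde K$ be the integral Morava $K$-theory, with coefficients $\mathbf Z_p[v_n^{\pm1}]$ and $\widetilde K/p=K(n)$. We set $v_n=1$. Then
$$V=\widetilde K^*(B\langle A\rangle)=\mathbf Z_p[[y]]/\big([p^{r+a}](y)\big)$$
is free of rank $d=p^{n(r+a)}$ and lies in even degrees. A generator $\sigma$ of $M_r/\langle A\rangle$ acts by $y\mapsto[1+p^r](y)$. We first show that $V/(\sigma-1)V$ is torsion-free.

Over $\overline{\mathbf Q}_p$, the ring $V$ is the ring of functions on the torsion points $(\mathbf Z/p^{r+a})^n$ of the formal group. So the rank of $V/(\sigma-1)V$ is the number of orbits of multiplication by $1+p^r$ on this set. By counting fixed points, this number is
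$$\frac dq+\sum_{m=0}^{a-1}(p-1)\,p^{n(r+m)-m-1}.\tag2$$

Modulo $p$ we have $V/p=\mathbf F_p[y]/(y^d)$, with basis $y_j=y\cdot\sigma y\cdots\sigma^{j-1}y$ for $0\le j<d$. Let $j>0$ have $p$-adic valuation $m$. In $\mathbf F_p[[y]]$ the element
$$(\sigma-1)y_j=(\sigma^jy-y)\,\sigma(y_{j-1})$$
has leading exponent $j-1+p^{n(r+m)}$. These exponents are distinct, because $j+p^{n(r+m)}$ again has valuation $m$. So the corank of $\sigma-1$ on $V/p$ is the number of $j$ for which $(\sigma-1)y_j$ vanishes modulo $y^d$. These are the multiples of $q$, together with those $j$ of valuation $m<a$ for which $j>d-p^{n(r+m)}$. Their number is again (2), so $V/(\sigma-1)V$ is torsion-free.

The odd cohomology of the cyclic group $M_r/\langle A\rangle$ with coefficients in $V$ consists of torsion subgroups of $V/(\sigma-1)V$, and so vanishes. The Serre spectral sequence then gives $\widetilde K^{\rm odd}(BM_r)=0$.

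The circle bundle $S(\beta)$ over $BM_r$ is a mapping torus with fibre $B\langle A\rangle$, so $\widetilde K^{\rm odd}(S(\beta))=V/(\sigma-1)V$. By the Gysin sequence this torsion-free group is the kernel of $x=c_1(\beta)$ on $\widetilde K^*(BM_r)$. On the other hand, $x$ acts nilpotently on elements of order $p$, since $[q](x)=0$ and $[q](x)\equiv x^{q^n}$ modulo $p$. So $\widetilde K^*(BM_r)$ is torsion-free, and $K(n)^{\rm odd}(BM_r)=0$. The same applies to $M_s$, and hence $B\widetilde G$ is even.

Finally, $K(n)^*(B\widetilde G)=W[[\delta]]$, where $W=K(n)^*(BM_r\times BM_s)$. The class $e=c_1(\beta\otimes\beta^k)$ acts nilpotently on $W$, because $[q](e)=0$. On each quotient $(e^iW/e^{i+1}W)[[\delta]]$ the class $c_1(\xi_k)$ acts as $[q](\delta)=\delta^{q^n}$, which is injective. So $c_1(\xi_k)$ acts injectively on $W[[\delta]]$, and $BG(k)$ is even by the Gysin sequence. ∎

**Proposition 5.** *The $\Lambda$-module $R=U^*(BM_s)$, with $x$ acting as $c_1(\beta)$, has a resolution of the form required in Lemma 2.*

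**Proof.** Let $\rho$ be the representation of $M_s$ induced from a faithful character of $\langle A\rangle$, and let $c$ be its Euler class. Then $R$ is a module over $\mathcal O=U^*[[x,c]]$. We shall construct a resolution of length two by finitely generated free $\mathcal O$-modules, with generators of even degree. This suffices: each such module is $F^*$ for a free object $F$, and $\mathcal O$-linear maps are continuous.

For an $\mathcal O$-module $V$, write $h_i(V)$ for the Koszul homology of the pair $(x,c)$, which vanishes for $i>2$. We claim that each $h_i(R)$ is finitely presented over $U^*$.

The group $M_s$ acts freely on the product of the unit spheres of $\beta$ and $\rho$. Indeed, the stabilizers on the first sphere are $\langle A\rangle$, and this subgroup acts freely on the second. Let $Y$ be the quotient manifold. Stably $Y_+$ is the total fibre of the square formed by the Thom spaces of $0$, $\beta$, $\rho$ and $\beta\oplus\rho$ over $BM_s$. This gives a spectral sequence from $h_*(R)$ to $U^*(Y)$. It collapses, because $R$ lies in even degrees by (A). Thus, up to shifts of degree, $h_1(R)=U^{\rm odd}(Y)$ and there is an exact sequence
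$$0\to h_0(R)\to U^{\rm even}(Y)\to h_2(R)\to0 .$$
Here $h_0(R)$ is the image of $R$. By Lemma 1 it is the image of a finitely presented module. The claim now follows from (C).

Suppose that $V$ is $R$ or a submodule of a finitely generated free $\mathcal O$-module. By successive approximation, finitely many elements that generate $h_0(V)$ also generate $V$. So we can choose an exact sequence
$$0\to R_1\to E_0\to R\to0$$
with $E_0$ finitely generated and free. By coherence and the long exact sequence, the modules $h_i(R_1)$ are finitely presented. We can therefore repeat the step to get $0\to R_2\to E_1\to R_1\to0$, with $h_0(R_2)$ finitely presented. Moreover $h_i(R_2)=h_{i+2}(R)=0$ for $i>0$.

Let $\mathbf z$ be the sequence $p,z_1,\dots,z_j$. It is regular on $R$ by (A), and $(\mathbf z,x,c)$ is regular on $\mathcal O$. Hence the following Koszul homology groups are equal:
$$H_1(\mathbf z;h_0(R_2))=H_1(\mathbf z,x,c;R_2)=H_3(\mathbf z,x,c;R)=h_3(R/\mathbf zR)=0 .$$
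Passing to the colimit over $j$ gives $\operatorname{Tor}_1^{U^*}(h_0(R_2),\mathbf F_p)=0$. So the finitely presented graded module $h_0(R_2)$ is free.

Lift a basis of it to obtain a surjection $E_2\to R_2$, with kernel $R_3$. Since $h_1(R_2)=0$, we have $R_3=(x,c)R_3$. Thus $R_3$ lies in $\bigcap_j(x,c)^jE_2=0$, and $R_2$ is free. ∎

**Corollary 6.** *There is an equivalence $\Psi:N(BM_s,\beta^k)\to N(BM_s,\beta)$ of $U$-modules with $\mathbf T$-action that induces $\psi^k$ on $U^*(BM_s)$.*

**Proof.** The space $S(\beta^k)$ is a mapping torus with fibre $B\langle A\rangle$, which is a circle bundle over $\mathbf CP^\infty$. By the Wang and Gysin cofibre sequences, both objects are tame. Since $\psi^k(c_1(\beta))=c_1(\beta^k)$, the map $\psi^k$ is a continuous $\Lambda$-module isomorphism from $N(BM_s,\beta)^*$ to $N(BM_s,\beta^k)^*$. Now apply Lemma 2 and Proposition 5. ∎

**Theorem 7.** *For every $k$ prime to $p$ there is an equivalence of $MU$-modules*
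$$f:MU\wedge BG(k)_+\longrightarrow MU\wedge BG(1)_+$$
*for which $\theta=f^*:MU^*(BG(1))\to MU^*(BG(k))$ has the following properties.*

1. *For each abelian subgroup $D$ of $G(k)$, we have $\operatorname{Res}_D\theta=(\varphi|_D)^*$.*
2. *It is an isomorphism of topological $MU^*$-algebras.*
3. *It commutes with every natural map $MU^{i_1}(X)\times\dots\times MU^{i_m}(X)\to MU^j(X)$, additive or not.*
4. *Let $\pi$ be a finite $p$-group with $B\pi$ even. Every natural map $P:MU^i(X)\to MU^j(X\times B\pi)$ satisfies $P\theta=(f\wedge1)^*P$.*

**Proof.** We work first over $U$. Let $X=B(\mathbf T\times M_r)$, and let $L$ be the line bundle of the character $t^q\beta(g)^{-1}$. By (1),
$$U\wedge BG(k)_+\simeq\big(N(X,L)\wedge_UN(BM_s,\beta^k)\big)_{h\mathbf T}.$$
So $1\wedge\Psi$ induces an equivalence $f:U\wedge BG(k)_+\to U\wedge BG(1)_+$. It covers the self-equivalence $\tilde f=1\wedge\Psi_{h\mathbf T}$ of $U\wedge B\widetilde G_+$. On external products,
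$$\tilde f^*(u\times v)=u\times\psi^kv .$$

Let $D\le G(k)$ be abelian, and let $D'$ be its image in $M_s$. The formula for $\varphi$ defines an endomorphism of $\mathbf T\times M_r\times D'$, and on $U^*(BD')$ the operation $\psi^k$ is induced by the $k$th power map. Hence $\operatorname{Res}_D\tilde f^*$ and $(\varphi|_D)^*$ agree on external products. By (A) and continuity they agree on all of $U^*(B\widetilde G)$.

By (A) and Proposition 4, both $U^*(B\widetilde G)$ and $U^*(BG(1))$ lie in even degrees. The Gysin sequence therefore shows that the first maps onto the second. This proves property 1 over $U$.

By (A) the ring $U^*(BG(k))$ has no $p$-torsion. So by (B) it is detected by restriction to abelian subgroups. Each $(\varphi|_D)^*$ is a ring homomorphism, and hence so is $f^*$.

In particular $f^*(1)=1$, so $f$ commutes with the augmentations to $U$. It is therefore the wedge of the identity of $U$ and an equivalence $U\wedge BG(k)\to U\wedge BG(1)$. Replacing the first summand by $MU$ gives an equivalence of $MU$-modules with properties 1 and 2.

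The ring $MU^*(BG(k))$ is a subring of $U^*(BG(k))$, and so is also detected on abelian subgroups. For a natural operation $\lambda$ and a tuple of classes $u$, we have
$$\operatorname{Res}_D\theta\lambda(u)=(\varphi|_D)^*\lambda(u)=\lambda\big((\varphi|_D)^*u\big)=\operatorname{Res}_D\lambda(\theta u)$$
for every abelian $D$. This proves property 3.

For property 4, repeat the argument with $X\times B\pi$ in place of $X$. It shows that $MU^*(BG(k)\times B\pi)$ is detected on abelian subgroups, and that on each of these $(f\wedge1)^*$ restricts to $(\varphi\times1)^*$. Every such subgroup lies in some $D\times\pi$ with $D$ abelian. So the last displayed calculation applies to $P$. ∎

The Sylow $p$-subgroups of the symmetric groups have even classifying spaces [5]. Thus property 4 covers the total power operations, restricted to these subgroups.

**Corollary 8.** *For every complex oriented ring spectrum $E$, the map $f$ induces isomorphisms of $E^*$-modules*
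$$E_*(BG(k))\cong E_*(BG(1)),\qquad E^*(BG(1))\cong E^*(BG(k)).$$
*The second is a ring isomorphism if $E$ is Landweber exact or is a Morava $K$-theory at $p$. For complex $K$-theory and for each Morava $E$-theory at $p$, it commutes with all natural operations.*

**Proof.** A map of $MU$-modules $MU\wedge X_+\to MU\wedge X'_+$ is the same thing as a map of spectra $X_+\to MU\wedge X'_+$. Using the action of $MU$ on $E$, it induces maps on $E$-homology and $E$-cohomology, compatibly with composition. This gives the isomorphisms. The second one is continuous, by cellular approximation, and is compatible with $\theta$. So it is multiplicative whenever the image of $MU^*(BG(1))$ spans a dense submodule of a Hausdorff ring $E^*(BG(1))$.

For $K(n)$ this condition holds by (A). If $E$ is Landweber exact, then $E^*(X_j)=E^*\otimes_{MU^*}MU^*(X_j)$ for the skeleta $X_j$. Lemma 1 shows that this tower is Mittag-Leffler and that the condition holds.

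For $K$-theory and Morava $E$-theory, $E^*(BG(k))$ is torsion-free, by [2] and by Proposition 4 with [6, §8] respectively. Property 1 holds for these theories by density. So (B) and the proof of property 3 apply. ∎

Corollary 8 shows that the integral cohomology groups of $G(k)$ do not depend on $k$. For the ring structure we need a separate argument.

**Proposition 9.** *Let $Q$ be a group of order $p^b$ with a surjection $\chi:Q\to\mathbf Z/q$, and suppose that $s\ge a+6b$. Put $D=\mathbf Z/p^{s+a}$. For $l$ prime to $p$, let $G_l=D\rtimes Q$, where $w\in Q$ acts as multiplication by $1+p^sl\chi(w)$. Then the ring $H^*(G_l;\mathbf Z)$ is independent of $l$, up to isomorphism.*

**Proof.** Put $m=a+3b$, and let
$$\Gamma=(\mathbf Z/p^m\times\mathbf R/\mathbf Z)\rtimes Q,\qquad w(u,z)=(u,\ z+u\chi(w)/q).$$
This group has characters $\omega=u/p^m$ and $\delta=qz$, written additively. The map $u\mapsto(lu,u/p^{s+a})$ on $D$, together with the identity on $Q$, identifies $G_l$ with the kernel of $l'\omega-p^{s-m}\delta$, where $ll'\equiv1\pmod{p^m}$.

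Take coefficients in $\mathbf Z/p^j$ with $j\le3b$. The Chern class of this character is then $l'c_1(\omega)$. We show by the argument of Broto and Henn [3] that it is not a zero divisor. The subgroup $Z=q\mathbf Z/p^m$ is central of order $p^{3b}$, and $\omega$ is faithful on it. The cohomology of $Z$ is free, with one generator $e_i$ in each degree, and $c_1(\omega)e_i=e_{i+2}$. Pull a class $h\ne0$ back along the multiplication $Z\times\Gamma\to\Gamma$, and let $e_i\otimes h_i$ be the non-zero term with $i$ largest. The pull-back of $c_1(\omega)h$ then contains the non-zero term $e_{i+2}\otimes h_i$.

The circle bundle of $\omega$ itself is the classifying space of $\Gamma'=(\mathbf Z\times\mathbf R/\mathbf Z)\rtimes Q$. So the Gysin sequences give ring isomorphisms
$$H^*(G_l;\mathbf Z/p^j)\cong H^*(\Gamma;\mathbf Z/p^j)/(c_1(\omega))\cong H^*(\Gamma';\mathbf Z/p^j).\tag3$$
These commute with reduction of coefficients. The same argument without $Q$ identifies the cohomology of $D$ with that of $\mathbf Z\times\mathbf R/\mathbf Z$, compatibly with restriction. Under this identification the generator $y$ of $H^*(D;\mathbf Z)=\mathbf Z[y]/(p^{s+a}y)$ corresponds to $c_1(z)$, whatever the value of $l$.

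Now $\Gamma'=(\mathbf R/\mathbf Z\times Q)\rtimes\mathbf Z$. The Wang coboundaries of the powers of $c_1(z)$ restrict to generators of the odd cohomology of $\mathbf Z\times\mathbf R/\mathbf Z$. It follows that
$$H^{\rm odd}(G_l;\mathbf Z/p^j)\to H^{\rm odd}(D;\mathbf Z/p^j)\ \text{ is surjective.}\tag4$$

Put $H=H^*(G_l;\mathbf Z)$. Let $I$ and $J$ be the kernel and image of restriction to $D$. By the transfer, $p^bI=0$. Since $Q$ acts trivially on $y$ modulo $p^s$, the class $\operatorname{Res}\operatorname{Cor}(y^i)$ is a unit multiple of $p^by^i$. So $J$ contains $p^bH^*(D;\mathbf Z)$.

We next describe the subring $H/p^{2b}H$ of $H^*(G_l;\mathbf Z/p^{2b})$. It consists of the reductions of those classes $h\in H^*(G_l;\mathbf Z/p^{3b})$ that either have even degree or vanish on $D$. Reductions of integral classes have this form, since $H^{\rm odd}(D;\mathbf Z)=0$. Conversely, the integral Bockstein of such an $h$ lies in $I$. The Bockstein of its reduction is $p^b$ times this class, and so is zero.

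By (3), the ring $H/p^{2b}H$ and its restriction map to $(\mathbf Z/p^{2b})[y]$ are therefore independent of $l$. Because $J$ contains $p^bH^*(D;\mathbf Z)$, they determine both $J$ and the map $H/p^bH\to J/p^bJ$.

Finally, $I\cap p^bH=0$. For suppose that $p^bh\in I$, with $h$ of positive degree. Then $\operatorname{Res}(h)$ is the Bockstein of a class with coefficients in $\mathbf Z/p^b$. By (4), $\operatorname{Res}(h)=\operatorname{Res}(h')$ for some $h'$ with $p^bh'=0$. Since $h-h'\in I$, we get $p^bh=0$.

Thus $H$ is the fibre product of the rings $H/p^bH$ and $J$ over $J/p^bJ$. This does not depend on $l$. ∎

**Corollary 10.** *For every prime $p$ there are arbitrarily large sets of pairwise non-isomorphic finite $p$-groups, any two of which have isomorphic integral cohomology rings and are related by an equivalence of $MU$-modules that preserves the complex cobordism ring and its operations.*

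**Proof.** Let $Q$ be the subgroup $\langle A_1,S,T\rangle$ of $G(1)$, which has order $p^{r+4a}$. Let $\chi$ be the exponent of $C$ in the third coordinate. The map $\varphi$ restricts to an isomorphism from the corresponding subgroup of $G(k)$ onto $Q$. This identifies $G(k)$ with the group $G_l$ of Proposition 9, where $kl\equiv1\pmod q$.

Take $r=a+1$ and $s=6r+25a$. By Proposition 3 there are $(p-1)p^{a-1}$ isomorphism types among the $G(k)$. Theorem 7 and Proposition 9 apply to all of them, and $a$ is arbitrary. ∎

**Remarks.** We close with two limits of these results.

*Stable homotopy:* By Nishida's theorem [11], the spaces $BG(k)$ are stably inequivalent for distinct $k$ modulo $q$. So $MU$ cannot be replaced by the sphere spectrum in Theorem 7.

*Products:* I do not claim that $f$ is multiplicative for every complex oriented theory. In particular, the ring isomorphism of Proposition 9 was constructed independently of $f$. I do not know whether there are non-isomorphic $p$-groups for which an equivalence of $MU$-modules can be chosen to commute with the diagonal maps up to homotopy.
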